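# Algebraic exponents and the representability of actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem whether a locally algebraically cartesian closed (LACC) semi-abelian category must be action representable, or at least weakly action representable. We construct a variety of Ω-groups that is LACC and has neither property. We prove that the next weaker property, action accessibility, always follows from LACC. We also classify the LACC varieties of algebras with finitely many multilinear operations of arity at least two, over an arbitrary field. All of these are action representable.

## 1. Introduction

Write $\operatorname{SplExt}(B,X)$ for the set of isomorphism classes of split extensions of $B$ with kernel $X$. A semi-abelian category is

- *action representable* if every functor $\operatorname{SplExt}(-,X)$ is representable [BJK];
- *weakly action representable* if every such functor embeds in a representable one [J];
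- *action accessible* if every split extension with kernel $X$ maps to a faithful one, that is, to a subterminal split extension with kernel $X$ [BJ].

Each condition implies the next. The category is *LACC* if all change-of-base functors between its categories of split extensions have right adjoints [G1, BG].

Groups, Lie algebras and crossed modules are both LACC and action representable. Dioguardi Burgio, Mancini and Van der Linden [DMV] record the following open problem: **does LACC imply (weak) action representability?**

### Previous results

LACC implies several other strong conditions, including algebraic coherence [BG, CGV]. Action representability does not imply LACC, as Boolean rings show.

For algebras with one bilinear multiplication over an infinite field of characteristic different from 2, each of the two conditions singles out Lie algebras and vector spaces. This is due to García-Martínez and Van der Linden [GV] for LACC, and to García-Martínez, Tsishyn, Van der Linden and Vienne [GTVV] for action representability. Both proofs use a computer. The paper [GV] also treats a single $n$-ary operation.

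For several multiplications, Mancini [M] classified the action representable operadic varieties of reduced type $(p,0)$ or $(0,q)$ and, over infinite fields, $(1,1)$. That paper does not consider LACC.

### New results

**Theorem A.** *There is a variety of Ω-groups that is LACC and is not weakly action representable.*

**Theorem B.** *Every LACC semi-abelian category is action accessible.*

These two theorems determine which of the three conditions follow from LACC. The variety in Theorem A is one-sorted and finitary, but has infinitely many operations.

In characteristic 2, let $\mathsf{qLie}$ be the variety defined by $[x,y]=[y,x]$ and the Jacobi identity. Let $\mathsf{qLie}'$ be its subvariety defined by $[[x,y],[x,y]]=0$.

**Theorem C.** *Let $k$ be any field. Let $\mathcal V$ be a nontrivial variety of $k$-algebras with multilinear operations of arity at least 2, only finitely many of them binary. Then $\mathcal V$ is LACC if and only if it is term equivalent to $\mathsf{Vect}$, to $\mathsf{Lie}$ or, in characteristic 2, to $\mathsf{qLie}'$ or $\mathsf{qLie}$. All these varieties are action representable.*

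Finite fields and non-homogeneous identities are allowed, and the proof uses no computer. The variety $\mathsf{qLie}'$ is missing from the characteristic 2 lists in [GV] and [GTVV].

The proof also confirms Mancini's expectation that his classification holds for all reduced types.

**Theorem D.** *In the setting of Theorem C, suppose that $\operatorname{char}k\ne2$ and that $\mathcal V$ is defined by multilinear identities. Then $\mathcal V$ is action representable if and only if it is term equivalent to $\mathsf{Vect}$ or $\mathsf{Lie}$.*

### Method

Our starting point is the square-zero argument of [M], which develops a technique from [GTVV]. Square-zero operators define actions of a one-generated abelian object. A representing object must accommodate all these actions at once, so it imposes the laws of the variety on the operators.

For Theorem A we apply this to matrix units, in an LACC variety with a law that they violate. The variety is modelled on the solid abelian groups of Clausen and Scholze [Sc]. Failures of amalgamation were used to obstruct weak representability in [G3, GM].

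For Theorem C we use square-zero generators to extract an operad from an arbitrary variety. We then supplement Mancini's degree-three matrix equations with a degree-four equation, which turns out to be the pentagon equation.

## 2. Conventions

We use the standard theory of semi-abelian categories [BB], and write $\amalg$ for coproducts.

A *$G$-object* is an object $X$ with a split extension $X\to G\ltimes X\rightleftarrows G$. The forgetful functor from $G$-objects is monadic. The free $G$-object on $X$ is
$$G\flat X=\ker(G\amalg X\to G).$$
Restriction $h^*$ along $h:H\to G$ is given by pullback. It has a left adjoint $h_!$, given by pushout.

LACC means that every $h^*$ has a right adjoint. In that case the forgetful functor preserves colimits and has a right adjoint $R_G$, with counit $\epsilon$. By [G1], a semi-abelian variety is LACC if and only if all comparison maps
$$B\flat X\amalg B\flat Y\longrightarrow B\flat(X\amalg Y)\tag{1}$$
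are isomorphisms.

A morphism $\alpha:B\to Z$ makes $Z$ into a $B$-object $Z_\alpha$, using the extension $B\times Z$ with section $(1,\alpha)$. Thus $Z_0$ carries the trivial action. A morphism into $Z$ is *invariant* if it is equivariant as a morphism into $Z_0$. Under LACC, let
$$\eta_\alpha:Z_\alpha\to R_BZ$$
be the equivariant morphism with $\epsilon\eta_\alpha=1_Z$.

## 3. The counterexample

Fix a prime $p$. Let $\mathcal T$ be the category of free pro-$p$ groups of finite or countable rank, where an infinite basis is required to converge to 1. It is closed under finite coproducts of pro-$p$ groups. Let $\mathcal P$ be the category of functors $\mathcal T^{\mathrm{op}}\to\mathsf{Set}$ that send finite coproducts to products.

Every object of $\mathcal T$ is a retract of the free pro-$p$ group $\Gamma$ on $x_1,x_2,\dots$. Hence $A\mapsto A(\Gamma)$ identifies $\mathcal P$ with the variety whose $n$-ary operations are the continuous homomorphisms $\Gamma\to\Gamma^{\amalg n}$. This variety has a unique constant. It has a group operation, given by $x_i\mapsto x_i'x_i''$. So it is a variety of Ω-groups, and is semi-abelian.

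Every pro-$p$ group $G$ gives an object $\underline G=\operatorname{Hom}(-,G)$ of $\mathcal P$, and $G\mapsto\underline G$ preserves limits. For $G\in\mathcal T$, the Yoneda lemma gives $\operatorname{Hom}(\underline G,A)=A(G)$. Thus $G\mapsto\underline G$ also preserves finite coproducts of objects of $\mathcal T$. The finitely generated free algebras of $\mathcal P$ are the $\underline{\Gamma^{\amalg n}}$.

**Proposition 3.1.** *The variety $\mathcal P$ is LACC.*

*Proof.* Let $B,X,Y\in\mathcal T$, and put $K_X=\ker(B\amalg X\to B)$, computed in pro-$p$ groups. Closed subgroups of free pro-$p$ groups are free [Se, I.4.2]. Since $K_X$ is second countable, it belongs to $\mathcal T$.

Both $K_X$ and $K_Y$ are inverse limits of finite $p$-groups with continuous $B$-actions. Hence $K_X\amalg K_Y$ is an inverse limit of pro-$p$ groups on which $B$ acts through finite quotients. Therefore $B\ltimes(K_X\amalg K_Y)$ is a pro-$p$ group.

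A continuous homomorphism from this group to a pro-$p$ group is the same as a pair of such homomorphisms on $B\ltimes K_X=B\amalg X$ and $B\ltimes K_Y=B\amalg Y$ that agree on $B$. The group is therefore $B\amalg X\amalg Y$, and
$$K_X\amalg K_Y\cong K_{X\amalg Y}.$$
All these groups lie in $\mathcal T$. So (1) is an isomorphism in $\mathcal P$ for $\underline B,\underline X,\underline Y$, and in particular for finitely generated free algebras.

The functor $(B,X)\mapsto B\amalg X$ preserves filtered colimits and reflexive coequalisers. In a variety these colimits are computed on underlying sets. The underlying set of $B\flat X$ is naturally a retract of that of $B\amalg X$, through $a\mapsto a\,q(a)^{-1}$, where $q$ is the projection onto $B$. Hence $(B,X)\mapsto B\flat X$ preserves these colimits too, and so do both sides of (1).

Every free algebra is a filtered colimit of finitely generated free algebras, and every algebra is a reflexive coequaliser of free algebras. Thus (1) is always an isomorphism. ∎

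For $A\in\mathcal P$, put $|A|=A(\mathbb Z_p)=\operatorname{Hom}(\underline{\mathbb Z_p},A)$. This is naturally a group, the functor $|-|$ preserves limits, and $|\underline G|=G$. In this section $[a,b]=aba^{-1}b^{-1}$.

**Lemma 3.2.** *If $u,v,a,b\in|A|$ satisfy $a=[u,b]$ and $b=[v,a]$, then $a=b=1$.*

*Proof.* Let $G$ be the free pro-$p$ group on $\mathsf u,\mathsf v,\mathsf a,\mathsf b$. The elements
$$\mathsf u,\quad \mathsf v,\quad \mathsf a^{-1}[\mathsf u,\mathsf b],\quad \mathsf b^{-1}[\mathsf v,\mathsf a]$$
form a basis of its Frattini quotient, so they form another basis of $G$. Each basis identifies morphisms $\underline G\to A$ with quadruples in $|A|$.

The morphisms sending the first basis to $(u,v,a,b)$ and to $(u,v,1,1)$ agree on the second basis. They are therefore equal. ∎

**Proof of Theorem A.** Let $X=\underline{\mathbb F_p^3}$. Suppose that there is a natural injection
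$$\tau:\operatorname{SplExt}(-,X)\to\operatorname{Hom}(-,T).$$
For $i\ne j$ the matrix unit $E_{ij}$ has square zero, so $e_{ij}=1+E_{ij}$ defines a continuous action of $\mathbb Z_p$ on $\mathbb F_p^3$. Applying $\tau$ to the resulting split extension of $\underline{\mathbb Z_p}$ gives an element $t_{ij}\in|T|$.

More generally, every $p$-subgroup $H\le GL_3(\mathbb F_p)$ gives a split extension of $\underline H$ by $X$, and hence a homomorphism $H\to|T|$. By naturality, this homomorphism sends each $e_{ij}\in H$ to $t_{ij}$.

The subgroups $\langle e_{12},e_{23}\rangle$ and $\langle e_{21},e_{13}\rangle$ have order $p^3$. Their commutator relations give
$$t_{13}=[t_{12},t_{23}],\qquad t_{23}=[t_{21},t_{13}].$$
By Lemma 3.2, $t_{13}=1$.

Naturality along $\underline{\mathbb Z_p}\to0$ shows that $\tau$ also sends the trivial action to 1. The action defined by $e_{13}$ is nontrivial, as one sees by applying $|-|$. This contradicts the injectivity of $\tau$. ∎

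## 4. LACC implies action accessibility

In this section $\mathcal C$ is an LACC semi-abelian category. Two morphisms $X\to E\leftarrow H$ *commute* if they extend to a morphism $X\times H\to E$.

Every $u:X\to E$ has a centraliser [BG]: a subobject of $E$ through which exactly the morphisms commuting with $u$ factor. Indeed, $w:H\to E$ commutes with $u$ exactly when $w:H_0\to E_u$ is $X$-equivariant, and $H\mapsto H_0$ has a right adjoint.

**Lemma 4.1.** *Let $G=B\ltimes K$, with section $s:B\to G$.*

1. *For a $B$-object $Y$, the unit $Y\to s_!Y$ exhibits $s_!Y$, restricted to $K$, as the free $K$-object on $Y$.*
2. *A morphism between $G$-objects that is both $B$-equivariant and $K$-equivariant is $G$-equivariant.*

*Proof.* (1) The object $G\ltimes s_!Y=G\amalg_B(B\ltimes Y)$ is a coproduct of split extensions of $B$. By LACC, its kernel over $B$ is $K\amalg Y$. Its pullback along $K\to G$ is therefore $K\amalg Y\rightleftarrows K$.

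(2) A $B$-equivariant $\phi:X\to Y$ extends to a $G$-equivariant $\phi':s_!s^*X\to Y$. Let $\xi:s_!s^*X\to X$ be the counit. If $\phi$ is also $K$-equivariant, then $\phi'=\phi\xi$ by (1). Since $\xi$ is a regular epimorphism of $G$-objects, $\phi$ is $G$-equivariant. ∎

**Lemma 4.2.** *Let $V$ be a $(G\times H)$-object. A morphism $c:V\to Y$ is $H$-invariant if and only if its $G$-equivariant transpose $\tilde c:V\to R_GY$ is $H$-invariant.*

*Proof.* If $\tilde c$ is invariant, so is $c=\epsilon\tilde c$.

Conversely, invariance of $c$ means that it extends to a morphism $H\ltimes V\to Y$ that is zero on $H$. Now $H\ltimes V$ is the kernel of $(G\times H)\ltimes V\to G$. It is thus a $G$-object, with $H$ and $V$ as $G$-subobjects. The transpose $H\ltimes V\to R_GY$ extends $\tilde c$ and is zero on $H$. ∎

**Proposition 4.3.** *Let $X,Y$ be $G$-objects and let $\phi:X\to Y$ be any morphism of $\mathcal C$. There is a subobject $G_\phi\le G$ such that $h:H\to G$ factors through $G_\phi$ exactly when $\phi:h^*X\to h^*Y$ is equivariant.*

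*Proof.* Let $\Delta:G\to G_1\times G_2$ be the diagonal, where $G_1=G_2=G$. By Lemma 4.1(1), $\Delta_!X$ is free on $X$ both as a $G_1$-object and as a $G_2$-object. Let $\phi^\sharp:\Delta_!X\to Y$ be the $G_1$-equivariant extension of $\phi$. We claim that
$$\phi\text{ is }H\text{-equivariant}\iff\phi^\sharp\text{ is invariant under }H\text{ acting through }G_2.\tag{2}$$

Put $\gamma=(h,1):H\to G\times H$, and let $\pi:G\times H\to G$ be the projection. The canonical map $\gamma_!h^*X\to(1\times h)^*\Delta_!X$ is an isomorphism, because both sides are free $G$-objects on $X$.

By adjunction, $\phi$ is $H$-equivariant exactly when it extends to a $(G\times H)$-equivariant morphism $\gamma_!h^*X\to\pi^*Y$. Such an extension must be $\phi^\sharp$. Now Lemma 4.1(2) gives (2).

As $G_2$-objects, $\Delta_!X\cong G\flat X\cong\Delta_!X_0$. Transport $\phi^\sharp$ along this isomorphism to a morphism $c:\Delta_!X_0\to Y$. Its $G_1$-equivariant transpose $\tilde c$ equals $\psi^\sharp$, where $\psi:X_0\to R_GY$ is the restriction of $\tilde c$. Note that $\psi$ does not depend on $h$.

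Apply (2) to $\phi$, then Lemma 4.2 to $c$, then (2) to $\psi$. We find that $\phi$ is $H$-equivariant exactly when $\psi:X_0\to R_GY$ is. This last condition says that $h$ commutes with $\psi$ in $G\ltimes R_GY$. So we may take for $G_\phi$ the intersection of $G$ with the centraliser of $\psi$. ∎

**Proof of Theorem B.** Let $X$ be a $B$-object. Apply Proposition 4.3 to $G=B\times B$ and the identity $p_1^*X\to p_2^*X$. We obtain $S\le B\times B$ such that $(f,g)$ factors through $S$ exactly when $f$ and $g$ induce the same action on $X$. Hence $S$ is an equivalence relation.

Its two projections induce the same action on $X$. They give a reflexive relation $S\ltimes X\rightrightarrows B\ltimes X$, and both squares over $S\rightrightarrows B$ are pullbacks. This relation is an effective equivalence relation, since $\mathcal C$ is an exact Mal'tsev category. By the Barr–Kock theorem, its quotient is a split extension of $B/S$ whose pullback along $q:B\to B/S$ is $B\ltimes X$.

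Let $S'$ be the analogous relation for this action of $B/S$. Its inverse image under $q\times q$ is $S$, so $S'$ is the diagonal. Thus two morphisms into $B/S$ that induce the same action on $X$ are equal. This means that $(B/S)\ltimes X$ is faithful. ∎

## 5. A characterisation of the Lie operad

Let $P$ be a $k$-linear symmetric operad with $P(0)=0$ and $P(1)=k$, and put $W=P(2)$. Say that $P$ has the *comb property* if, for every $n\ge1$, the map $\bigoplus_{\sigma\in S_n}W^{\otimes n}\to P(n+1)$ given by
$$w_1\otimes\dots\otimes w_n\longmapsto w_1\bigl(x_{\sigma1},w_2(x_{\sigma2},\dots w_n(x_{\sigma n},x_{n+1})\dots)\bigr)$$
is bijective. This property also arises in [DG], where the case of one multiplication in characteristic zero is treated by computer.

**Proposition 5.1.** *If $P$ has the comb property and $0<\dim W<\infty$, then $P$ is the Lie operad.*

We use the following theorem of Militaru [Mi, Theorem 2.1(4)]; see also [Da]. The additional "unitarity" hypothesis in that theorem is automatic in finite dimension, as shown in the same paper.

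> If $A$ is a nonzero finite-dimensional unital associative algebra over a field, and $\Phi\in A\otimes A$ is invertible with $\Phi_{12}\Phi_{13}\Phi_{23}=\Phi_{23}\Phi_{12}$, then $\Phi(a\otimes1)=a\otimes1$ for some $a\ne0$.

*Proof of Proposition 5.1.* In the variables $x,y,z$, let $T_{xy}\subseteq P(3)$ be spanned by the composites in which $x$ and $y$ are multiplied first. Define $T_{xz}$ and $T_{yz}$ similarly. By the comb property, each is isomorphic to $W\otimes W$, and any two are complementary.

Hence there is an invertible operator $\Phi$ on $W\otimes W$, written $\Phi(a\otimes w)=\sum a'\otimes w'$, defined by
$$a(x,w(y,z))\equiv\sum w'(a'(x,y),z)\pmod{T_{xz}}.\tag{3}$$

**The pentagon equation.** Write $1,2,3,4$ for four variables, and use a bracketing to denote the span of all composites of that shape. Let $V\subseteq P(4)$ be spanned by the composites having a subexpression whose variables do not form an interval.

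We check that $V$ lies in the span of the combs $i(j(l4))$ with $(i,j,l)\ne(1,2,3)$. Up to the order of factors, the shapes are the following.

- The shape $1(3(24))$ is itself such a comb.
- For $2(\cdots)$ and $3(\cdots)$, expand the inner factor in combs ending in 4.
- For $(13)(24)$ and $(23)(14)$, treat the factor containing 4 as one variable and expand in combs ending in it.
- The shape $4(2(13))$ lies in $2((13)4)+(13)(24)$, which has been treated.

Consequently $1(2(34))$ embeds $W^{\otimes3}$ in $P(4)/V$.

For a bracketing of the word $1234$, place in the $i$-th tensor factor the operation separating $i$ from $i+1$. Applying (3) to three consecutive blocks produces an error term in $V$. The two routes
$$1(2(34))\to(12)(34)\to((12)3)4,$$
$$1(2(34))\to1((23)4)\to(1(23))4\to((12)3)4$$
act by $\Phi_{23}\Phi_{12}$ and $\Phi_{12}\Phi_{13}\Phi_{23}$ respectively. Since $\Phi$ is invertible, the final bracketing also embeds $W^{\otimes3}$ in $P(4)/V$. The two operators are therefore equal.

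**The bracket.** Apply Militaru's theorem to $A=\operatorname{End}(W)$, and take $e\ne0$ in the image of $a$. Then $\Phi(e\otimes w)=e\otimes w$ for all $w\in W$.

Apply (3) to $w$, and to its opposite with $y$ and $z$ interchanged. Since $T_{xy}\cap T_{xz}=0$, we obtain
$$e(x,w(y,z))=w(e(x,y),z)+w(y,e(x,z)).\tag{4}$$
Add to (4) the same identity with $x$ and $y$ interchanged. For $w=e$ the result is $e(e(x,y)+e(y,x),z)=0$, so $e$ is antisymmetric. For general $w$ the result then reads
$$e(x,w(y,z))-w(x,e(y,z))=w(y,e(x,z))-e(y,w(x,z)).$$
This element lies in $T_{yz}\cap T_{xz}=0$. Hence $e\otimes w=w\otimes e$, and $W=ke$.

By (4), $e$ satisfies the Jacobi identity, so $P$ is a quotient of the Lie operad. Both have dimension $(n-1)!$ in arity $n$, so they coincide. ∎

**Proof of Theorem D.** Both $\mathsf{Vect}$ and $\mathsf{Lie}$ are action representable. Conversely, let $\mathcal V$ be action representable, with operad $P$. It suffices to prove the comb property. Indeed, $W=0$ then gives $\mathsf{Vect}$, and otherwise Proposition 5.1 applies.

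Take copies $W_1,\dots,W_n$ of $W$. Let $X$ be the tensor algebra on $\bigoplus W_i$, modulo words containing two letters from the same $W_i$. Regard $X$ as an object of $\mathcal V$ with zero operations.

Let the algebra $kb_i$, with zero operations, act on $X$ as follows. The operator $w(b_i,-)$ is left multiplication by $w\in W_i$, and basic operations of higher arity act as zero. This is an action in $\mathcal V$: identities of degree two hold by the definition of $W$, and all monomials of higher degree vanish.

By representability these actions extend to $\coprod kb_i$. Evaluating combs at $(b_1,\dots,b_n,1)$ proves that the comb map is injective.

For surjectivity, use induction on $n$, the case $n=1$ being trivial. Take the free algebra on $b_1,\dots,b_n,x$. Divide by the ideal generated by the monomials with a repeated variable and by those involving $x$ and a proper nonempty subset of the $b_i$.

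By induction, the quotient is $B\ltimes(kx\oplus Q)$, where $B$ is generated by the $b_i$ and $Q$ is the cokernel of the comb map. Every $kb_i$ acts trivially, so the classifying morphism on $B$ is zero. Hence $B$ acts trivially and $Q=0$. ∎

## 6. Proof of Theorem C

Until §6.4, assume that $\mathcal V$ is LACC. Write $F(\cdots)$ for its free algebras.

### 6.1. The operad of square-zero families

Let $J(n)$ consist of the components of multidegree $(1,\dots,1)$ of the identities of $\mathcal V$ in $n$ variables. Over a finite field, such components are not automatically identities. They form an ideal in the free operad on the basic operations. Let $P$ be the quotient operad. Then $W=P(2)$ is finite-dimensional.

By setting variables equal to zero, every identity splits into identities in each of which all monomials involve the same set of variables. Therefore
$$F(x_1,\dots,x_n)/(\text{monomials with a repeated variable})=\bigoplus_{\emptyset\ne S\subseteq\{1,\dots,n\}}P(S).\tag{5}$$
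Call a family of elements *square-zero* if every monomial in it with a repeated member vanishes. By (5), an algebra generated by a square-zero family belongs to $\mathcal V$ exactly when it is a $P$-algebra.

For an ideal $I$, let $I^2$ be the span of the values of the basic operations on elements of $I$. An element is *central* if every basic operation vanishes whenever that element is one of its arguments.

**Lemma 6.1.** *Let $I$ be an ideal of $A\in\mathcal V$.*

1. *Every monomial in elements of $A$ with at least two entries in $I$ lies in $I^2$. In particular, $I^2$ is an ideal of $A$.*
2. *If $t\in J(n)$ and some $a_i$ lies in $I$, then $t(a_1,\dots,a_n)\in I^2$.*

*Proof.* (1) If $M$ has zero operations, then addition $M\times M\to M$ is a morphism. Hence addition on $R_BM$ is a morphism of $B$-objects. Placing two entries in different factors of $R_BM\times R_BM$ shows the following:

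(∗) A monomial in $B\ltimes R_BM$ with at least two entries in $R_BM$ vanishes.

Apply this to the equivariant transpose $I\to R_A(I/I^2)$ of the quotient map, and compose with $\epsilon$.

(2) Let $Z_j$ be $F(x_1,\dots,x_n)$ modulo the monomials in which one of $x_1,\dots,x_j$ is repeated. By (1) and symmetry, it suffices to show that $t=0$ in $Z_1$. By (5), $t=0$ in $Z_n$.

Suppose that $t=0$ in $Z_{j+1}$, with $j\ge1$. Put $B=Z_j$ and $\alpha=1_B$. Let $\beta:B\to B$ kill $x_1$ and fix the other generators. The ideal $M$ generated by $x_1$ has zero operations. Since $\alpha\equiv\beta\pmod M$ and $R_B$ preserves kernels,
$$m=\eta_\alpha x_{j+1}-\eta_\beta x_{j+1}\in R_BM.$$
For a polynomial $f$ homogeneous of degree one in $x_{j+1}$, equivariance gives
$$f(x_1,\dots,m,\dots,x_n)=\eta_\alpha f-\eta_\beta\beta f.$$
This formula and (∗) show that replacing $x_{j+1}$ by $m$ defines a morphism $Z_{j+1}\to B\ltimes R_BM$. Taking $f=t$ gives $\eta_\alpha t=\eta_\beta\beta t=0$. Applying $\epsilon$, we get $t=0$ in $Z_j$. ∎

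**Lemma 6.2.** *Let $t$ be a polynomial such that, for every ideal $I$ of every algebra in $\mathcal V$, changing its arguments modulo $I$ changes its value only modulo $I^2$. Then all values of $t$ are central. In particular, this holds for $t\in J$.*

*Proof.* Let $\omega(b,u,z)$ be a basic operation with its arguments in any order, where $u$ is a possibly empty list of variables. Put $B=F(b,u)$ and $U=F(u)$, and let $\pi:B\to U\subseteq B$ kill $b$.

We first show that, if $X$ is a $B$-object and $I\subseteq X$ is an ideal of $U\ltimes X$, then
$$\omega(b,u,I^2)\subseteq I.\tag{6}$$
For a basic operation $\omega'$, put $Y=F(y_1)$ and $Y'=F(y_2,\dots,y_n)$. By (1), we may regard
$$f(b)=\omega(b,u,\omega'(y_1,\dots,y_n))$$
as an element of $B\flat Y\amalg B\flat Y'$.

In such a coproduct we can specialise the acting variables separately in the two factors. Start with $f(b'+b'')=f(b')+f(b'')$. Substitute $(b',b'')=(b,0)$ in the first factor and $(0,b)$ in the second. This gives
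$$f=(1\amalg\pi)f+(\pi\amalg1)f.$$
Since $f$ vanishes when either factor is killed, the first summand lies in the ideal generated by $U\flat Y'$, and the second in the ideal generated by $U\flat Y$. Evaluating the $y_i$ in $I$ proves (6).

Now take any $\alpha:B\to Z$, and put $\beta=\alpha\pi$. Let $I$ be the kernel of the $U$-equivariant transpose $R_BZ\to R_UZ$ of $\epsilon$. Then $\epsilon(I)=0$. Also $\eta_\alpha\equiv\eta_\beta\pmod I$, because $\alpha$ and $\beta$ agree on $U$.

If $z\in Z$ is a value of $t$, the hypothesis gives $\eta_\alpha z-\eta_\beta z\in I^2$. By (6),
$$\omega(\alpha b,\alpha u,z)=\epsilon\,\omega(b,u,\eta_\alpha z-\eta_\beta z)=0.$$
The last assertion follows from Lemma 6.1(2). ∎

**Lemma 6.3.** *Either $P(n)=0$ for all $n\ge2$, or $P$ is the Lie operad.*

*Proof.* We may assume $P(1)=k$, since otherwise $P=0$. We show that
$$\bigoplus_{i=1}^nP(n)\otimes W\to P(n+1),\qquad (t\otimes w)_i\mapsto t(x_1,\dots,w(b,x_i),\dots,x_n)\tag{7}$$
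is bijective. Induction then gives the comb property, with innermost variable $b$, and Proposition 5.1 applies if $W\neq0$.

Put $C_i=F(b)\flat F(x_i)$ and $D=F(b)\flat F(x_1,\dots,x_n)=\coprod C_i$. Modulo monomials with a repeated variable, the image of $C_i$ is $V_i=kx_i\oplus W_i$, where $W_i$ is a copy of $W$. The $C_i$ generate $D$, so (7) is surjective.

Let $G$ be the free $P$-algebra on $\bigoplus V_i$, modulo monomials with two entries from the same $V_i$. It is generated by a square-zero family, so it belongs to $\mathcal V$. It contains the domain of (7) as a subspace. The maps $C_i\to V_i$ combine to a morphism $\phi:D\to G$.

Take an element $\xi$ of the kernel of (7). Lifting its expression to the free operad gives a polynomial $f\in J(n+1)$ with $\phi(f)=\xi$.

The ideal $I$ generated by $x_1$ in $F(b,x_1,\dots,x_n)$ is the kernel of $D\to\coprod_{i\ne1}C_i$. So it is generated by $C_1$ as an ideal of $D$, and $\phi(I^2)=0$. By Lemma 6.1(2), $f\in I^2$. Hence $\xi=0$. ∎

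Suppose that $P(n)=0$ for all $n\ge2$. Then every basic operation $\omega(b_1,\dots,b_m,x)$ belongs to $J$ and has central values. In the free algebra, the ideal $I$ generated by $x$ is spanned by $x$ and central elements. Since $\omega\in I^2$, it equals a polynomial in $x$ alone. Setting the $b_i$ equal to zero shows that $\omega=0$. So $\mathcal V$ is term equivalent to $\mathsf{Vect}$.

### 6.2. Passing from the operad to the variety

Now suppose that $P$ is the Lie operad. Lift its generator to a bilinear polynomial $[x,y]$, chosen antisymmetric if $\operatorname{char}k\ne2$. Every basic operation is a multilinear bracket polynomial plus an element of $J$.

We recall linearisation. Given a nonzero Lie polynomial, choose a multihomogeneous component of maximal total degree, of degree $d_i$ in $x_i$. Replace each $x_i$ by a sum of $d_i$ new variables. Then use inclusion–exclusion to retain the terms involving all the new variables. The result is multilinear. It is nonzero, as one sees in the free associative algebra.

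If an identity of $\mathcal V$ had nonzero image in a free Lie algebra, linearisation would give an element of $J$ with nonzero image in $P$. Hence $\mathcal V$ contains all Lie algebras.

Put $s(x)=[x,x]$. Since $[x,y]+[y,x]\in J$, Lemma 6.2 applies to $s$. For $Z\in\mathcal V$, let $N(Z)$ be spanned by the values of $s$ and of the elements of $J$. Then $N(Z)$ is central, and $Z/N(Z)$ is the largest Lie quotient of $Z$. It is a free Lie algebra when $Z$ is free.

Let $B=F(b_1,\dots,b_m)$ with $m\geq 1$, and let $C=B\flat F(x)$. For a word $v=i_1\cdots i_r$, put
$$x_v=[b_{i_1},[\dots,[b_{i_r},x]\dots]],\qquad x_\emptyset=x.$$
By Lazard elimination [R, Chapter 0], the $x_v$ freely generate the image of $C$ in the free Lie algebra. So every element of $C$ is a polynomial in the $x_v$ plus a central element.

Let $t\in J(m+1)$. By Lemma 6.1(2), $t\in C^2$. Therefore
$$t(b_1,\dots,b_m,x)=g\bigl((x_v)_{v\in E}\bigr),\tag{8}$$
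where $E$ is a finite set of words containing $\emptyset$, and $g$ has no linear terms.

Setting all $b_i=0$ gives $g(x,0,\dots,0)=0$. Setting all $b_i=x$ makes every $x_v$ with $v\ne\emptyset$ central, so $t(x,\dots,x)=0$. It follows that
$$F(x)=kx+ks(x).\tag{9}$$

Call $z\in Z$ *movable* if, for all $m$, all finite $E$ and all $v\in E$, some morphism $C\to Z$ sends $x_v$ to $z$ and the other $x_{v'}$, $v'\in E$, to zero. If $s(z)=0$, then $kz$ has zero operations by (9), so $z$ is movable by Lazard elimination. For $v=\emptyset$, the required morphism exists for every $z$: kill the $b_i$.

Morphisms $\phi_1,\dots,\phi_r:C\to Z$ can be *added*. Substitute $x^{(1)}+\dots+x^{(r)}$ for $x$, and compose:
$$C\to B\flat F(x^{(1)},\dots,x^{(r)})=C\amalg\dots\amalg C\to Z.$$
The resulting morphism agrees with $\sum\phi_i$ on polynomials homogeneous of degree one in $x$.

Suppose that elements $z_v\in Z$, $v\in E$, are given, and are movable for $v\ne\emptyset$. Adding the corresponding morphisms gives a morphism with $x_v\mapsto z_v$ for all $v\in E$. Apply it to (8). Since $t$ has degree one in $x$, we get
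$$g\bigl((z_v)\bigr)=\sum_vg(0,\dots,z_v,\dots,0)=\sum_{v\ne\emptyset}c_v\,s(z_v),\tag{10}$$
with scalars $c_v$ supplied by (9).

**Suppose that $s([x,y])=0$ is an identity.** This includes every characteristic other than 2. The $x_v$ with $v\ne\emptyset$ are then movable, and (10) gives $t=0$. So all elements of $J$ are identities.

If $s=0$, it follows that $\mathcal V$ is term equivalent to $\mathsf{Lie}$. Otherwise the characteristic is 2, and $\mathcal V$ lies between $\mathsf{Lie}$ and $\mathsf{qLie}'$. In a free $\mathsf{qLie}'$-algebra, the kernel of the map to the free Lie algebra is spanned by the squares of the generators. These squares are linearly independent in the free $\mathcal V$-algebra, because $s\ne0$. Hence $\mathcal V$ is term equivalent to $\mathsf{qLie}'$.

### 6.3. The remaining case in characteristic 2

Suppose that $s([x,y])=0$ is not an identity.

**Every element is movable.** In $Z=F(y,y')/(ks(y)+ks(y'))$, the element $u=[y,y']$ has $s(u)\ne0$. Otherwise $s([y,y'])=\lambda s(y)+\mu s(y')$ would be an identity, and setting either variable to zero would show that its right side vanishes.

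Fix a word $v$. Consider the composite
$$C\to B\flat F(x',x'')=C\amalg C\to Z.$$
The first map substitutes $[x',x'']$ for $x$. The second sends $x'_v$ to $y$, sends $x''_\emptyset$ to $y'$, and kills the other Lazard generators.

The Leibniz rule holds modulo central elements. The second map is onto, and the centre of $Z$ is $N(Z)$, since a free Lie algebra of rank two is centreless. Thus the composite lands in $ku\oplus N(Z)$ and sends $x_{v'}$ into $\delta_{vv'}u+N(Z)$.

Since $s(u)\ne0$, there is a morphism $ku\oplus N(Z)\to F(x)$ sending $u$ to $x$ and $N(Z)$ to $ks(x)$. Multiples of $s(x)$ are movable, so addition removes the error terms for any finite set of words. Hence $x\in F(x)$ is movable, and so is every element of every algebra.

Together with (1) and (10), this has two consequences.

(i) A polynomial relation among distinct elements $(x_i)_v$ of $B\flat F(x_1,\dots,x_n)$ is an identity of $\mathcal V$.

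(ii) Every $t\in J(m+1)$ has the form $\sum_{v\ne\emptyset}c_vs(x_v)$.

**The bracket is symmetric.** Apply (ii) to $\kappa(b,x)=[b,x]+[x,b]$. Additivity in $x$ gives $\sum c_v\kappa(x_v,x'_v)=0$. By (i), $c_v\kappa=0$ for every $v$. If some $c_v\ne0$, then $\kappa=0$. If all $c_v=0$, then $\kappa=0$ by (ii).

So $s$ is additive. Let $F$ be free of countable rank, and put $L=F/N(F)$. The map induced by $s$ on the free Lie $\mathbb F_2$-algebra extends $k$-linearly to a map $\tilde s:L\to N(F)$.

**The map $\tilde s$ is injective.** Its kernel is stable under substitutions defined over $\mathbb F_2$. If the kernel is nonzero, linearisation gives a nonzero multilinear $\ell$ in it. Choose $\ell$ of least degree. This degree is at least two, since $s\ne0$. Write
$$\ell=\sum_i\ell_i(x_1,\dots,[b,x_i],\dots,x_n).$$
By (i), we may replace the elements $[b,x_i]$ in the relation $\tilde s(\ell)=0$ by independent variables. Setting all but one of them to zero gives $\tilde s(\ell_i)=0$ for every $i$. This contradicts minimality.

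**The Jacobi identity holds.** By (ii), the Jacobi polynomial in $b_1,b_2,x$ equals $\tilde s(\ell)$, with $\ell$ homogeneous of degree one in $x$. The Jacobi polynomial is symmetric, so $\ell$ is symmetric by injectivity. Hence $\ell$ is multilinear. Then $\ell=3\ell$ is the sum of its cyclic permutations, which is zero in $L$.

The bracket is therefore quasi-Lie, and by (ii) all basic operations are bracket polynomials. So $F$ is a quotient of the free quasi-Lie algebra $F'$. The kernel of $F'\to L$ is the image of the analogous map $\tilde s:L\to F'$. Injectivity of $\tilde s$ in $F$ forces $F'=F$. Thus $\mathcal V$ is term equivalent to $\mathsf{qLie}$.

### 6.4. The listed varieties are LACC and action representable

This is clear for $\mathsf{Vect}$, and known for $\mathsf{Lie}$ [G2, BJK] and $\mathsf{qLie}$ [GV, GTVV]. It remains to treat $\mathsf{qLie}'$.

For $A\in\mathsf{qLie}'$, let $N(A)$ be the central subspace spanned by the squares, and put $\bar A=A/N(A)$. Squaring is additive and kills brackets, so
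$$N(A\amalg A')=N(A)\oplus N(A').$$
The Lie reflection preserves coproducts. Hence there is an exact sequence
$$0\to N(X)\to B\flat X\to\bar B\flat\bar X\to0,$$
whose last term is computed in $\mathsf{Lie}$. In particular $N(B\flat X)=N(X)$.

Thus (1) is a morphism of extensions that induces the identity on $N(X)\oplus N(Y)$ and the Lie comparison isomorphism on the quotients. It is an isomorphism, so $\mathsf{qLie}'$ is LACC.

For $B,X\in\mathsf{qLie}'$, a quasi-Lie action $B\to\operatorname{Der}(X)$ is an action in $\mathsf{qLie}'$ exactly when its image lies in
$$\{D\in\operatorname{Der}(X):s(Dx)=0\text{ for all }x\}.$$
This is a Lie subalgebra, by additivity of $s$. It therefore represents the actions on $X$. This completes the proof of Theorem C. ∎

The inclusions $\mathsf{Lie}\subset\mathsf{qLie}'\subset\mathsf{qLie}$ are strict. For the first, take the basis $u,c$ with $[u,u]=c$ and all other brackets zero. For the second, adjoin $x$, with $[x,u]=[u,x]=u$ as the only new nonzero brackets.
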